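\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\Large\bf A short proof of the Burger--Mozes theorem on generation of
iterated wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In \cite{BM17}, Burger and Mozes determine when the compact open subgroups of a
universal group $U(F)<{\rm Aut}\,T_d$ are topologically finitely generated, a
question arising from the study of lattices in products of trees. They derive
the answer from a theorem on iterated wreath products, of which this note gives
a short and elementary proof.

Let $D$ be a finite set and $L<{\rm Sym}(D)$ a non-trivial permutation group,
not necessarily transitive. Write $L_n$ for the permutational wreath product of
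$n$ copies of $L$, and $L_\infty=\varprojlim L_n$. A profinite group is
\emph{positively finitely generated} if, for some $k$, independent Haar-random
elements $g_1,\dots,g_k$ generate a dense subgroup with positive probability
\cite{Ma96}.

\begin{theorem}[Burger--Mozes]\label{main}
If $L_\infty$ is topologically finitely generated, then
\begin{itemize}
\item[{\rm a)}] $L$ is perfect;
\item[{\rm b)}] $L$ fixes no point of $D$.
\end{itemize}
Conversely, if {\rm a)} and {\rm b)} hold, then $L_\infty$ is positively
finitely generated, and in particular topologically finitely generated.
\end{theorem}

The proof also gives an explicit bound. Under a) and b), and for $2^k\ge 4|D|$,
the probability that $k$ random elements generate a dense subgroup is at least
$1-2^{1-k}c$, where $c$ is the number of maximal subgroups of $L\wr L$. The
application in \cite{BM17} is recovered at the end of the note; here $F_1$ is
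the stabilizer of $1$ in $F$.

\begin{corollary}\label{universal}
Let $F<{\rm Sym}_d$ be transitive with $F_1\neq(e)$. A compact open subgroup of
$U(F)$ is topologically finitely generated exactly when $F_1$ is perfect and
fixes no point of $\{2,\dots,d\}$. In that case it is positively finitely
generated.
\end{corollary}

Positive finite generation of iterated wreath products was proved by
Bhattacharjee \cite{Bh94} for alternating groups and by Quick \cite{Qu06} for
transitive non-abelian simple groups. The proof in \cite{BM17} extends
Bhattacharjee's method: it sorts the maximal subgroups of $L_{n+1}$ surjecting
onto $L_n$ into four types and counts each type. For transitive groups, Segal
\cite{Se01} and Bondarenko \cite{Bo10} obtain finite generation from explicit
generators. Also for transitive groups, Detomi and Lucchini \cite{DL13} give
criteria for both properties, using the theory of crowns and a theorem of
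Jaikin-Zapirain and Pyber.

Our argument needs no description of maximal subgroups or chief factors. Its
probabilistic ingredient is a lemma of Ab\'ert and Vir\'ag \cite[\S 3]{AV05},
who used it to study the orbits of random subgroups of $L_\infty$; we include
its proof. What we add is a generation criterion, Proposition \ref{criterion},
which turns that lemma into a recursion for the probability of generating $L_n$.

\medskip
We fix some notation. Let $L_0=(e)$, and write $L_{n+1}=L\ltimes L_n^D$. An
element $g\in L_{n+1}$ consists of a permutation $\bar g\in L$ and
\emph{sections} $g_x\in L_n$, $x\in D$. It acts on words of length $n+1$ by
$g(xw)=\bar g(x)\,g_x(w)$, so that
\begin{equation}\label{product}
\overline{gh}=\bar g\,\bar h,\qquad (gh)_x=g_{\bar h(x)}\,h_x .
\end{equation}
For $H<L_{n+1}$ and $x\in D$, put
\[
H|_x=\{h_x:\ h\in H,\ \bar h(x)=x\};
\]
by \eqref{product} this is a subgroup of $L_n$. Unfolding the recursion, an
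element $g\in L_n$ is an arbitrary choice of labels $g[w]\in L$, one for each
word $w$ of length less than $n$, and $(gh)[w]=g[h(w)]\,h[w]$. The projection
$L_n\to L_m$ forgets the labels at words of length at least $m$.

\medskip
The necessity of a) and b) is easy, and is seen essentially as in \cite{BM17}.
For $j\ge0$ consider the following maps on $L_\infty$.
\begin{itemize}
\item[a)] If $\pi\colon L\to A$ is a non-trivial abelian quotient, take
$g\mapsto\prod_{w\in D^j}\pi(g[w])$.
\item[b)] If $L$ fixes $x\in D$, take $g\mapsto g[x^j]$, where $x^j=x\cdots x$
has length $j$.
\end{itemize}
In either case we get infinitely many distinct continuous homomorphisms onto one
finite group $Q$. A group topologically generated by $k$ elements has at most
$|Q|^k$ of these.

\medskip
The plan for the converse is as follows. If $H<L_{n+1}$ is generated by $k$
random elements and surjects onto $L$, then each $H|_x$ contains $2k-1$
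independent random elements of $L_n$ (Section 1). To check that $H=L_{n+1}$, it
suffices to look at the groups $H|_x$ and at the image of $H$ in $L_2$
(Section 2). Thus the number of random elements nearly doubles each time we
descend a level, and the probabilities of failure have a small sum (Section 3).

\section{A result of M.~Ab\'ert and B.~Vir\'ag}

The following is a probabilistic form of Schreier's index formula.

\begin{lemma}[\cite{AV05}]\label{schreier}
Fix $\sigma_1,\dots,\sigma_k\in L$ and $x\in D$, and let $O$ be the orbit of $x$
under $\langle\sigma_1,\dots,\sigma_k\rangle$. Choose $g_1,\dots,g_k\in L_{n+1}$
independently and uniformly subject to $\bar g_i=\sigma_i$, and let $H$ be the
group they generate. Then $H|_x$ contains $|O|(k-1)+1$ independent, uniformly
distributed elements of $L_n$.
\end{lemma}

\begin{proof}
For each $y\in O$ and each $i$, draw an edge from $y$ to $\sigma_i(y)$ carrying
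the section $(g_i)_y$. This gives a connected graph on $O$ whose $k|O|$ edges
carry independent uniform elements of $L_n$. Fix a spanning tree and condition
on the sections carried by its $|O|-1$ edges.

The path in the tree from $x$ to $y$ spells an element $t_y\in H$ with
$\bar t_y(x)=y$. By \eqref{product}, $a_y:=(t_y)_x$ is a product of sections
carried by tree edges and of their inverses, so it is now a constant. For each
of the remaining $|O|(k-1)+1$ edges, say from $y$ to $z=\sigma_i(y)$, the
element $t_z^{-1}g_it_y\in H$ fixes $x$, and its section at $x$ is
\[
a_z^{-1}\,(g_i)_y\,a_y\in H|_x .
\]
The middle factors are still independent and uniform, hence so are these
products.
\end{proof}

\section{A generation criterion in wreath products}

From now on we assume a) and b). Each $L_n$ is generated by copies of $L$, and
is therefore perfect.

\begin{proposition}\label{criterion}
Let $n\ge1$. If $H<L_{n+1}$ surjects onto $L_2$ and $H|_x=L_n$ for every
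$x\in D$, then $H=L_{n+1}$.
\end{proposition}

We use two lemmas about the direct power $L_n^m$, $n,m\ge1$, and its projection
onto $L^m$. The first is a commutator argument familiar from the theory of
branch groups (see \cite{Gr00}); the second is in the style of Goursat's lemma.

\begin{lemma}\label{normal}
If $N\vartriangleleft L_n^m$ surjects onto $L^m$, then $N=L_n^m$.
\end{lemma}

\begin{proof}
The kernel of $L_n^m\to L^m$ is a direct product of copies of $L_{n-1}$, indexed
by $\{1,\dots,m\}\times D$. Conjugation permutes them through the action of
$L^m$ on this index set, which has no fixed point by b). So each copy $P$ is
conjugated by some element of $N$ to another copy, and that copy commutes with
$P$. The two have the same image in $L_n^m/N$, which is therefore abelian. As
$P$ is perfect, $P\subset N$. Thus $N$ contains the kernel.
\end{proof}

\begin{lemma}\label{subdirect}
If $K<L_n^m$ surjects onto $L^m$ and onto each of the $m$ factors $L_n$, then
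$K=L_n^m$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Write
$L_n^m=L_n^{m-1}\times L_n$. Then $K$ projects onto both factors, so the groups
\[
N_1=\{a:\ (a,b)\in K\text{ for some $b$ with }\bar b=e\},\qquad
N_2=\{b:\ (e,b)\in K\},
\]
being projections of normal subgroups of $K$, are normal in $L_n^{m-1}$ and
$L_n$ respectively. Since $K$ surjects onto $L^m$, the group $N_1$ surjects onto
$L^{m-1}$, and Lemma \ref{normal} gives $N_1=L_n^{m-1}$.

Given $\sigma\in L$, pick $(a,b)\in K$ with $\bar b=\sigma$. As $a\in N_1$,
there is $(a,b')\in K$ with $\overline{b'}=e$. Then $b(b')^{-1}$ lies in $N_2$
and maps to $\sigma$. Hence $N_2=L_n$ by Lemma \ref{normal}, and $K=L_n^m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $K=H\cap L_n^D$ be the kernel of $H\to L$. Since $H$ surjects onto
$L_2=L\ltimes L^D$, the group $K$ surjects onto $L^D$. For each $x\in D$, its
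projection $K|_x$ is normal in $H|_x=L_n$ and surjects onto $L$, so $K|_x=L_n$
by Lemma \ref{normal}. Now Lemma \ref{subdirect} gives $K=L_n^D$. As $H$
surjects onto $L$, we conclude that $H=L_{n+1}$.
\end{proof}

\section{Estimating the probability of generation}

Let $q_n(k)$ be the probability that $k$ independent uniform elements fail to
generate $L_n$.

\begin{lemma}\label{recursion}
For all $n,k\ge1$ we have $q_{n+1}(k)\le q_2(k)+|D|\,q_n(2k-1)$.
\end{lemma}

\begin{proof}
Let $H<L_{n+1}$ be generated by independent uniform elements $g_1,\dots,g_k$.
The probability that $H$ does not surject onto $L_2$ is $q_2(k)$. If it does
surject and yet $H\ne L_{n+1}$, then the $\bar g_i$ generate $L$ and, by
Proposition \ref{criterion}, $H|_x\neq L_n$ for some $x\in D$.

Fix $x$ and condition on any values of the $\bar g_i$ that generate $L$. By b)
the orbit of $x$ has at least two points, so Lemma \ref{schreier} provides
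$2k-1$ independent uniform elements of $L_n$ lying in $H|_x$. Hence
$H|_x\ne L_n$ has conditional probability at most $q_n(2k-1)$. It remains to sum
over $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c$ be the number of maximal subgroups of $L_2$. Each has index at least
$2$, so $q_1(k)\le q_2(k)\le 2^{-k}c$. We claim that for every $n\ge1$,
\begin{equation}\label{bound}
q_n(k)\le 2^{1-k}c\qquad\text{whenever }2^k\ge 4|D|.
\end{equation}
This holds for $n=1$. If it holds for $n$, apply it with $2k-1\ge k$ in place of
$k$. Lemma \ref{recursion} then gives
\[
q_{n+1}(k)\le 2^{-k}c+|D|\,2^{2-2k}c
=2^{-k}c\,\Big(1+\frac{4|D|}{2^k}\Big)\le 2^{1-k}c .
\]

A $k$-tuple generates a dense subgroup of $L_\infty$ exactly when its image
generates every $L_n$. These events decrease with $n$, so by \eqref{bound} their
intersection has probability at least $1-2^{1-k}c$. This is positive for large
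$k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{universal}]
Take $L=F_1$ and $D=\{2,\dots,d\}$. The subgroups of $U(F)$ fixing pointwise a
ball of radius at least $1$ form a basis of identity neighbourhoods, and each is
isomorphic to a finite direct power of $L_\infty$ (see \cite[\S3.2]{BM00} and
\cite{BM17}). So a compact open subgroup $C$ has an open subgroup
$V\cong L_\infty^m$. If $C$ is topologically finitely generated, so are $V$ and
its quotient $L_\infty$, and a) and b) follow.

Conversely, assume a) and b). By Lemma \ref{subdirect}, $k$ random elements fail
to generate $L_n^m$ with probability at most $m\,q_n(k)+2^{-k}c'$, where $c'$ is
the number of maximal subgroups of $L^m$. By \eqref{bound} this is at most $1/2$
for all $n$ once $k$ is large, so $V$ is positively finitely generated. Finally,
a $k$-tuple topologically generating $V$, followed by one element from each
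coset of $V$ in $C$, topologically generates $C$. Such tuples form a set of
positive measure.
\end{proof}

\end{document}
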